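\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Link}{Link}
\DeclareMathOperator{\Des}{Des}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Real-Time Generation of Horospheres in Hyperbolic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jillson, Levitin, Saldin, Stuopis, Wang and Xue generate $n$ vertices of the Rips graph or the divergence graph of a horosphere in time $O(n\log n)$, for rays alternating two generators of a one-ended hyperbolic right-angled Coxeter group. We show that in every non-elementary hyperbolic group, with any finite generating set and about any geodesic ray, both graphs can be explored in any order in worst-case constant time per vertex. The ray is presented by a stream of local data. This input is unnecessary for eventually periodic rays, and cannot in general be replaced by the letters of the ray. For right-angled Coxeter groups we also give an algorithm whose cost per vertex and edge is polynomial in the size of the defining graph. Finally, the two graphs are uniformly quasi-isometric in every one-ended hyperbolic group.
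\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection*{Horospheres}

Let $G$ be a group with word metric $d$, and let $\gamma$ be a geodesic ray starting at the identity $e$. Its \textit{Busemann function} is
$$b_\gamma(x)=\lim_{t\to\infty}\bigl(d(x,\gamma(t))-t\bigr),$$
and the sets $H_k=b_\gamma^{-1}(k)$ are its \textit{horospheres}. A horosphere may contain no edge of the Cayley graph, so an intrinsic metric has to come from some other graph. The $r$-\textit{Rips graph} joins points of $H_k$ at distance at most $r$. The \textit{divergence graph} of Cohen, Goodman-Strauss and Rieck \cite{CGSR} joins points whose shortlex successors stay close forever; see Definition \ref{DivergenceDef}.

Jillson, Levitin, Saldin, Stuopis, Wang and Xue \cite[Theorem 1.1]{JLSSWX} proved that certain $n$-vertex pieces of the $2$-Rips graph and of the divergence graph can be generated in time $O(n\log n)$. In their theorem $G$ is a one-ended hyperbolic right-angled Coxeter group (RACG) with its standard generators, $\gamma$ alternates between two generators, and the pieces are balls of the word metric about a particular point. For the divergence graph they also require every vertex of the defining graph to be at distance at least $3$ from some other vertex. We remove all of these restrictions and reduce the time per vertex to a constant.

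Since there are uncountably many rays, the ray has to be part of the input. We present it by its \textit{address} (Definition \ref{AddressDef}), a sequence over a finite alphabet that records the letters of $\gamma$ together with the local data of the horospheres near each point of $\gamma$. Running times refer to a pointer machine, and so also hold on a random access machine.

\begin{theorem}\label{MainThm}
Let $G$ be a non-elementary hyperbolic group, $S$ an ordered finite symmetric generating set, and $r\ge1$. There is an algorithm, depending only on $G$, $S$ and $r$, with the following properties. Let $\gamma$ be any geodesic ray, presented by its address, let $\cG$ be the $r$-Rips graph or the divergence graph on any horosphere $H_k$, and let $x_0$ be a vertex of $\cG$, presented by a word. After reading this word in linear time:
\begin{enumerate}
\item Given any vertex it has already produced, the algorithm lists the neighbors of that vertex in $\cG$ in worst-case time $O(1)$. Each vertex is represented by a single memory cell, however it is reached.
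\item A ball about $x_0$ with $n$ vertices, in either the path metric of $\cG$ or the word metric, is generated with all its edges in time $O(n)$. So is any connected $n$-vertex subgraph explored from $x_0$.
\end{enumerate}
The implied constants depend only on $G$, $S$ and $r$. If $\gamma$ is eventually periodic, its address is produced by a finite-state machine and need not be supplied.
\end{theorem}

These bounds are clearly optimal. They are consistent with the $\Omega(n\log n)$ lower bound in \cite{JLSSWX}, which counts the letters needed to spell out a word for every vertex. If those words are wanted, they can be added in time $O(n\log n)$; see Section \ref{subsec:Generating}. Some input beyond the letters of $\gamma$ is unavoidable: Proposition \ref{LettersDoNotSuffice} shows that from the letters alone no time bound whatever is possible, even for the right-angled pentagon group.

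\subsection*{Hyperbolic groups in real time}

Theorem \ref{MainThm} is deduced from a statement about the whole Cayley graph.

\begin{theorem}\label{WalkThm}
For $G$ and $S$ as above, there is a program that reads the address of any geodesic ray $\gamma$ and maintains a set of visited elements of $G$, initially $\{e\}$, each represented by exactly one cell. Given the cell of any visited element $g$ and any $s\in S$, it visits $gs$ and returns its cell, its shortlex state, and the difference $b_\gamma(gs)-b_\gamma(g)$, in worst-case time $O(1)$.
\end{theorem}

The difficulty is to recognize at once that $gs$ has been seen before, possibly along a very different path. The natural name for an element is its position in the shortlex forest, but multiplying by one generator can change arbitrarily many letters of that name. This resembles a long carry in binary addition. We store an approximate sequence of ancestors for each element, and use hyperbolicity to show that the errors in it behave like the digits of a redundant binary counter. One carry per step then keeps all errors bounded.

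Several earlier ideas enter here. The counter is that of Clancy and Knuth \cite{ClancyKnuth}, and its non-destructive implementation follows Kaplan and Tarjan \cite{KaplanTarjan}. Describing horofunctions by local data goes back to Gromov and to Coornaert and Papadopoulos \cite{CoornaertPapadopoulos}; we use the version in \cite{CGSR}. Hyperbolic tessellations are generated lazily from a geodesic tree in \cite{TreeStructures}, where neighbors are found by recursive calls, and constant-time neighbor searches for planar tilings appear in \cite{Thurn}. The closest real-time results we know are Sch\"onhage's simulation of a walk in $\Z^n$ by a pointer machine \cite{Schonhage} and Holt's real-time solution of the word problem in hyperbolic groups \cite{Holt}. Holt works on a Turing machine and detects returns to the identity, whereas Theorem \ref{WalkThm} detects returns to every earlier point and allows the walk to branch.

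\subsection*{Right-angled Coxeter groups}

The constants in Theorem \ref{MainThm} are large. Those in \cite{JLSSWX} are exponential in the clique number of the defining graph $\Gamma$, a dependence which the authors regard as expected. Measured against the size of the output, it can be avoided. In the next statement $P$ is the shortlex predecessor map, and the \textit{fertile} points are the vertices of the divergence graph.

\begin{theorem}\label{RACGThm}
There are an algorithm and a polynomial $p$, both independent of $\Gamma$, with the following property. Let $W_\Gamma$ be a one-ended hyperbolic RACG with $N$ generators, let $\gamma$ be any geodesic ray, and consider either the $2$-Rips graphs or the divergence graphs of its horospheres. Let $Y$ be a finite set of fertile points of one horosphere. Given $\Gamma$, an integer $j\ge 0$, and the graph induced on $Y$, with each vertex labeled by its shortlex state and each edge $(x,y)$ by a reduced word for $x^{-1}y$, the algorithm generates the graph induced on $P^{-j}(Y)$ in time $p(N)(n+m)$. Here $n$ and $m$ are the numbers of vertices and edges of the output.
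\end{theorem}

Every finite subset of a horosphere lies in a set of this form. When $Y$ is one point, its description is just a subset of the generators.

\subsection*{Geometry of horospheres}

For alternating rays in RACGs, exponential distortion of the Rips graph is proved in \cite{JLSSWX}. The upper bound for the divergence graph is obtained there under a further condition on $\Gamma$ \cite[Proposition 5.5.3]{JLSSWX}, and the general case is left open. No condition is needed.

\begin{theorem}\label{GeometryThm}
Let $G$ be a one-ended hyperbolic group with an ordered finite symmetric generating set $S$. There is an $r_0$ such that for each $r\ge r_0$ there is a constant $A>1$ for which the following hold on every horosphere of every ray.
\begin{enumerate}
\item The $r$-Rips graph is connected. The vertices of the divergence graph are $A$-dense in it, and on them the two path metrics are $A$-bi-Lipschitz equivalent.
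\item The path metric $d_H$ of either graph satisfies $A^{-1}2^{d(x,y)/A}\le d_H(x,y)\le A^{d(x,y)}$ for $x\ne y$.
\item In either graph, every ball of radius $\rho\ge1$ has at most $A\rho^A$ vertices.
\end{enumerate}
For a RACG with its standard generators one may take $r_0=2$.
\end{theorem}

This rests on the connectivity of the divergence graph \cite{CGSR}, which we make uniform by compactness. The analogue of (2) for thickened spheres is due to Bensaid, Genevois and Tessera \cite[Proposition 2.13]{BGT}, building on \cite{BestvinaMess}. Our upper bound pushes paths outward one level at a time, as theirs does.

\subsection*{Further remarks}

Unlike the algorithms of \cite{JLSSWX}, ours have not been implemented. Theorem \ref{RACGThm} bounds the total time for particular pieces; we do not claim polynomial dependence on $\Gamma$ for the individual queries of Theorem \ref{MainThm}. We make no attempt to optimize the exponents in Theorem \ref{GeometryThm}.

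\subsection*{Outline}

Section \ref{sec:prelim} defines shellings, the two graphs, and addresses. Section \ref{sec:Walk} proves Theorem \ref{WalkThm}. Section \ref{sec:Graphs} proves Theorem \ref{MainThm} and then turns to geometry. Section \ref{sec:RACG} treats RACGs, and Section \ref{sec:Example} gives the example showing that the letters of a ray do not suffice.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a non-elementary hyperbolic group with an ordered finite symmetric generating set $S$. We write $B(x,\rho)$ for closed balls in $G$, and $B(\rho)=B(e,\rho)$. Hyperbolicity provides an integer $K\ge1$ with the following property \cite[III.H.1.17]{BridsonHaefliger}. If $p$ and $q$ lie on geodesics from $z$ to $x$ and from $z$ to $y$, then
\begin{equation}\label{Thin}
d(z,p)=d(z,q)\le \tfrac12\bigl(d(z,x)+d(z,y)-d(x,y)\bigr)\quad\Longrightarrow\quad d(p,q)\le K.
\end{equation}
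We use two more known facts. There are $\lambda>1$ and an integer $C\ge 1$ such that:
\begin{itemize}
\item the sphere of radius $j$ has between $C^{-1}\lambda^j$ and $C\lambda^j$ elements \cite{Coornaert};
\item for all $g,g'\in G$ there is $f\in B(C)$ with $|gfg'|\ge|g|+|g'|$ \cite[Lemma 2.4]{Gouezel}.
\end{itemize}

\subsection*{Finite-state machines and shellings}

The \textit{shortlex word} of an element is the alphabetically first geodesic word representing it. These words form a prefix-closed language accepted by a finite-state machine \cite{WordProcessing}, which we fix. A word $w$ is \textit{permitted} by an accepted state $q$ if reading $w$ from $q$ ends at an accepted state, denoted $q\cdot w$.

For $z\in G$ define $X_z=(h_z,\sigma_z,P_z)$ as follows. Put $h_z(x)=d(z,x)-d(z,e)$. Let $\sigma_z(x)$ be the state of the shortlex word of $z^{-1}x$. Let $P_z(x)$ be the vertex preceding $x$ on the shortlex geodesic from $z$ to $x$, with $P_z(z)=z$.

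\begin{definition}
A \textit{shelling} $X=(h,\sigma,P)$ is a pointwise limit of $X_{z_n}$ for a sequence $z_n\to\infty$. It is a \textit{shelling of $\gamma$} if $(z_n)$ can be taken to be a subsequence of $(\gamma(n))$.
\end{definition}

These are shortlex shellings in the sense of \cite{CGSR}. At each point of $G$ the triple takes finitely many possible values. Hence every ray has a shelling, and the space $\Omega$ of all shellings is compact. The group acts on $\Omega$ by $g\lim X_{z_n}=\lim X_{gz_n}$, which translates the data and adds a constant to $h$. A shelling of $\gamma$ has $h=b_\gamma$. As in \cite{JLSSWX}, the divergence graph of $\gamma$ refers to a chosen shelling of $\gamma$, and our results hold for every choice.

We call $h(x)$ the \textit{level} of $x$ and write $H_k=h^{-1}(k)$. For $t\le h(x)$, the \textit{ancestor} of $x$ on level $t$ is $\pi_t(x)=P^{h(x)-t}(x)$. On any finite set, $X$ agrees with $X_{z_n}$ for large $n$. So $h$ is $1$-Lipschitz, and
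\begin{equation}\label{Successors}
P^{-j}(x)=\{xw: w \text{ is a word of length $j$ permitted by }\sigma(x)\},
\end{equation}
where distinct words give distinct elements, $h(xw)=h(x)+j$, and $\sigma(xw)=\sigma(x)\cdot w$. Applying \eqref{Thin} with $z=z_n$ gives our basic estimate.

\begin{lemma}\label{Contraction}
If $t\le\frac12\bigl(h(x)+h(y)-d(x,y)\bigr)$, then $d(\pi_t(x),\pi_t(y))\le K$. In particular, if $h(x)=h(y)$ and $j\ge d(x,y)/2$, then $d(P^jx,P^jy)\le K$. \qed
\end{lemma}

\subsection*{The divergence graph}

\begin{definition}\label{DivergenceDef}
A point $x$ is \textit{fertile} if $\limsup_j|P^{-j}(x)|^{1/j}=\lambda$. The \textit{divergence graph} on $H_k$ has the fertile points of $H_k$ as vertices. Distinct vertices $x,y$ are adjacent when $\sup_j d(P^{-j}(x),P^{-j}(y))<\infty$.
\end{definition}

By \eqref{Successors}, fertility depends only on $\sigma(x)$. It says that $\sigma(x)$ is large or pre-large in the terminology of \cite{JLSSWX}. If $G$ is one-ended, the divergence graph on every horosphere of every shelling is connected \cite[Lemma 7.4]{CGSR}.

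Consider the finite directed graph whose vertices are the triples $(q,q',g)$ with $q,q'$ accepted states and $g\in B(K)$. It has an arrow from $(q,q',g)$ to $(q\cdot s,q'\cdot s',s^{-1}gs')$ whenever $s$ and $s'$ are letters permitted by $q$ and $q'$ and $s^{-1}gs'\in B(K)$. Call a triple \textit{live} if an infinite directed path starts from it.

\begin{lemma}\label{LocalEdges}
Distinct fertile points $x,y\in H_k$ are adjacent if and only if $d(x,y)\le K$ and the triple $(\sigma(x),\sigma(y),x^{-1}y)$ is live.
\end{lemma}

\begin{proof}
An infinite path gives successors within $K$ of each other at every depth. Conversely, suppose that for every $j$ there are $x_j\in P^{-j}(x)$ and $y_j\in P^{-j}(y)$ with $d(x_j,y_j)\le Q$. By Lemma \ref{Contraction}, their ancestors on each level from $k$ to $k+j-Q$ are within $K$ of each other. So arbitrarily long paths start from the triple, and since the directed graph is finite, an infinite one does.
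\end{proof}

The density statement in the next lemma also appears in \cite{CGSR}.

\begin{lemma}\label{Abundance}
There are constants $D\in\N$ and $c>0$ such that, for every shelling, every $x\in H_k$ is within $D$ of a fertile point of $H_k$, and $B(x,\rho)\cap H_k$ contains at least $c\lambda^{\rho/2}$ fertile points whenever $\rho\ge 2D$.
\end{lemma}

\begin{proof}
Put $D=K+2C$. We claim that for each $y\in G$ and $j\ge0$ there is $y'\in B(y,D)$ on the level of $y$ with $|P^{-j}(y')|\ge c'\lambda^j$, where $c'>0$ depends only on $G$ and $S$.

Choose $z$ with $h=h_z$ on $B(y,j+C)$. For each $g$ of length $j$ choose $f\in B(C)$ with $|z^{-1}yfg|\ge|z^{-1}y|+j$, and put $y_g=yfg$. Then $h(y_g)\ge h(y)+j$ and $d(y,y_g)\le j+C$. By Lemma \ref{Contraction}, the ancestors of $y$ and $y_g$ on level $h(y)-C$ are within $K$. Hence $\pi_{h(y)}(y_g)\in B(y,D)$. The point $\pi_{h(y)+j}(y_g)$ is within $C$ of $y_g$, so it arises from at most $|B(C)|^2$ elements $g$. The claim follows by the pigeonhole principle.

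Take $y=x$. Some $y'$ occurs for infinitely many $j$, and this $y'$ is fertile. For the second assertion take $j=\lfloor\rho/2\rfloor-D$ and $y=P^jx$. Then $P^{-j}(y')\subset B(x,\rho-D)\cap H_k$. Each of these points is within $D$ of a fertile point of $H_k$, so there are at least $c'\lambda^j/|B(D)|$ fertile points in $B(x,\rho)\cap H_k$.
\end{proof}

\subsection*{Addresses}

From now on put $L=2K$ and $R=4K$.

\begin{definition}\label{AddressDef}
Let $X$ be a shelling of $\gamma$. The \textit{address} of $\gamma$ is the sequence $(\alpha_t)_{t\ge0}$ in which $\alpha_t$ consists of the letter $\gamma(t)^{-1}\gamma(t+1)$ and the function $u\mapsto\sigma(\gamma(t)u)$ on the set $\{u\in B(R):h(\gamma(t)u)=-t\}$.
\end{definition}

The symbols $\alpha_t$ come from a finite alphabet depending only on $G$ and $S$.

\begin{lemma}\label{Periodic}
If the word spelled by $\gamma$ is eventually periodic, then so is its address.
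\end{lemma}

\begin{proof}
Fix $x\in G$. For large $t$ we have $d(x,\gamma(t))=b_\gamma(x)+t\ge1$. By Lemma \ref{Contraction}, $\pi_{-t}(x)$ is then within $K$ of $\gamma(t)$, in any shelling of $\gamma$. By \eqref{Successors}, two shellings of $\gamma$ with the same symbol $\alpha_t$ therefore have the same $\sigma(x)$ and $P(x)$. Thus distinct shellings of $\gamma$ have distinct symbols $\alpha_t$ for all large $t$, and $\gamma$ has only finitely many shellings.

Suppose $\gamma$ spells $uv^\infty$, and let $g=uvu^{-1}$. Then $g\gamma(t)=\gamma(t+|v|)$ for $t\ge|u|$, so $g$ permutes the shellings of $\gamma$. Some power $g^i$ with $i\ge 1$ fixes $X$, and $\alpha_{t+i|v|}=\alpha_t$ for $t\ge|u|$.
\end{proof}

\section{Walking in a Hyperbolic Group}\label{sec:Walk}

The memory of a \textit{pointer machine} consists of cells, each holding boundedly many pointers and bits. In one step the machine can create a cell, read or write a field, follow or compare pointers, or read the next input symbol. Our program contains finite tables for the shortlex machine and for multiplication in a fixed ball of $G$. It only ever writes down group elements of bounded length.

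\subsection{Records and charts}

A level is \textit{principal} if it is a multiple of $L$. Write $\Phi=P^L$, and put $o_i=\gamma(-iL)$ for $i\le0$, so that $o_i$ has level $iL$. Lemma \ref{Contraction} gives
\begin{gather}
d(\Phi x,\Phi y)\le K\quad\text{whenever } h(x)=h(y)\text{ and }d(x,y)\le R,\label{PhiContracts}\\
d(o_{i-1},\Phi o_i)\le K.\label{Spine}
\end{gather}
The \textit{parent} of $x$ is $\pi_{bL}(x)$, where $bL<h(x)\le(b+1)L$. So $x$ is obtained from its parent by a unique permitted word of length between $1$ and $L$.

A \textit{record} is a cell representing an element $x$ and storing $\sigma(x)$. If $x$ is on a principal level, its record also has one \textit{slot}, initially empty, for each word of length between $1$ and $L$ permitted by $\sigma(x)$. Records are never deleted. For $y$ on a principal level, a \textit{chart at $y$} is a table that lists every $u\in B(R)$ with $h(yu)=h(y)$, together with a pointer to the record of $yu$. Records and charts have bounded size.

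At all times there is an integer $a\le0$ such that the address has been read through $\alpha_{-aL}$, the chart at $o_a$ is stored, and the following hold.
\begin{enumerate}
\item[(R1)] No element has two records.
\item[(R2)] The elements of level at most $aL$ that have records are exactly those listed in the chart at $o_a$.
\item[(R3)] If $x$ has a record and $h(x)>aL$, then so does its parent, and the corresponding slot of the parent points to the record of $x$. All other slots are empty.
\end{enumerate}
Initially $a=0$ and the chart at $e$ is built from $\alpha_0$. The next three operations take time $O(1)$ and preserve these conditions.

\smallskip
\textbf{Child.} Given the record of $x$ on a principal level and a permitted word $w$ with $1\le|w|\le L$, return the record of $xw$. If the slot of $w$ is empty, then $xw$ has no record by (R3), so create one with state $\sigma(x)\cdot w$ and fill the slot.

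\smallskip
\textbf{Locate.} We are given a chart at $y$ and the element $y^{-1}x$, where $0\le h(x)-h(y)\le L+1$ and $d(y,\pi_{h(y)}(x))\le R$. Search through the pairs $(u,w)$, with $u$ listed in the chart and $w$ a word of length at most $L+1$ permitted by $\sigma(yu)$, for one with $uw=y^{-1}x$. By \eqref{Successors} there is exactly one, and it satisfies $yu=\pi_{h(y)}(x)$ and $|w|=h(x)-h(y)$.

\smallskip
\textbf{Extend.} Read $L$ more symbols of the address. They give $o_{a-1}^{-1}o_a$ and the states needed for a chart at $o_{a-1}$. By (R2) no element of this chart has a record, so create them all. If $x$ is listed in the chart at $o_a$, then $d(o_{a-1},\Phi x)\le2K$ by \eqref{PhiContracts} and \eqref{Spine}. So we can locate $x$ from the new chart and fill the slot of its parent. Do this for each such $x$ and decrease $a$ by $1$.

\begin{lemma}\label{NewChart}
Suppose $h(y')=h(y)+L$ and $d(y,\Phi y')\le3K$. From a chart at $y$ and the element $y^{-1}y'$, a chart at $y'$ can be built in time $O(1)$.
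\end{lemma}

\begin{proof}
If $h(x)=h(y')$ and $d(x,y')\le R$, then $d(y,\Phi x)\le3K+K=R$ by \eqref{PhiContracts}. So the points to be listed are exactly the points $yuw$ such that $u$ is listed in the chart at $y$, the word $w$ has length $L$ and is permitted by $\sigma(yu)$, and $(y^{-1}y')^{-1}uw\in B(R)$. Enumerate these pairs $(u,w)$ and apply Child to each.
\end{proof}

\subsection{Ladders}

Lemma \ref{NewChart} tolerates an error of $3K$, while by \eqref{PhiContracts} moving a point by $3K$ moves its parent by at most $K$. The following structure exploits this gap.

\begin{definition}
A \textit{ladder} is a sequence of \textit{rungs} $(y_i,c_i)_{i\le b}$, with $h(y_i)=iL$ and \textit{digits} $c_i\in\{0,1,2\}$, such that
\begin{enumerate}
\item[(L1)] $d(y_{i-1},\Phi y_i)\le(c_i+1)K$ for all $i\le b$;
\item[(L2)] $(y_i,c_i)=(o_i,0)$ for all sufficiently negative $i$;
\item[(L3)] between any two digits equal to $2$ there is a digit $0$.
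\end{enumerate}
We call $y_b$ the \textit{front}, and read the digits in the order $c_b,c_{b-1},\dots$.
\end{definition}

In memory, rung $i$ consists of $c_i$, a chart at $y_i$, and the \textit{offset} $y_{i-1}^{-1}y_i$, which has length at most $L+3K$. By \eqref{Spine}, the rungs $(o_i,0)_{i\le0}$ form a ladder. They are kept in one linked list, which is lengthened by Extend whenever a missing rung is requested.

Any other ladder is stored as a linked list that begins at the front and eventually joins this common list. Each entry is either a single rung with digit $0$ or $2$, or a maximal run of rungs with digit $1$, the run being a linked list of its own. In this representation a rung can be added to or removed from the front by creating $O(1)$ cells and sharing the rest, so that the old ladder remains intact.

\begin{proposition}\label{LadderOps}
Each of the following operations produces a new ladder in time $O(1)$, and leaves all existing ladders intact.
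\begin{itemize}
\item \textbf{Advance.} Given $y_b^{-1}y'$ with $\Phi y'=y_b$, produce a ladder with front $y'$.
\item \textbf{Shift.} Given $y_b^{-1}y'$ with $h(y')=h(y_b)$ and $d(y_b,y')\le3K$, produce a ladder with front $y'$.
\item \textbf{Retreat.} Produce a ladder with front $\Phi y_b$.
\end{itemize}
\end{proposition}

\begin{proof}
To advance, add the rung $(y',0)$, using Lemma \ref{NewChart} for its chart. To retreat, locate $y_b$ from the chart at $y_{b-1}$. This gives $y_{b-1}^{-1}\Phi y_b$, which has length at most $3K$ by (L1). Remove rung $b$ and shift to $\Phi y_b$. It remains to describe Shift.

Suppose $c_i\le1$, and $y''$ is a point on the level of $y_i$ with $d(y_i,y'')\le3K$. By \textit{moving rung $i$ to $y''$} we mean replacing $(y_i,c_i)$ with $(y'',c_i+1)$ and updating the adjacent offsets. By \eqref{PhiContracts},
$$d(y_{i-1},\Phi y'')\le(c_i+1)K+K\le3K.$$
So (L1) still holds at index $i$, and Lemma \ref{NewChart} builds the chart at $y''$ from the chart at $y_{i-1}$.

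\textbf{Step 1: Carry.} Let $c_i$ be the first digit different from $1$. If $c_i=0$, do nothing. If $c_i=2$, then $c_{i-1}\le1$ by (L3). Find $\Phi y_i$ by Locate, move rung $i-1$ to it, and set $c_i=0$. Now $y_{i-1}=\Phi y_i$, so (L1) holds at every index.

The pair $(c_i,c_{i-1})$ has changed from $(2,0)$ to $(0,1)$ or from $(2,1)$ to $(0,2)$, and only $1$'s come before it. In the first case no $2$ is created, and the $0$ that is lost comes before every remaining $2$. In the second case the new $2$ is the first one, and the $0$ that separated the old $2$ from the next is still present. So (L3) holds.

After Step 1 the front is unchanged, and the first digit different from $1$ is a $0$.

\textbf{Step 2: Move the front.} We now have $c_b\le1$, so we may move rung $b$ to $y'$. If $c_b$ changes from $0$ to $1$, the lost $0$ was not between two $2$'s. If it changes from $1$ to $2$, then by Step 1 a $0$ occurs before the next $2$. So the result is a ladder.

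Finally, consider the cost. The rung $i$ of Step 1 is the first or second entry of the list. Set aside the initial run of $1$'s, if there is one, as a single entry. Remove rungs $i$, $i-1$ and $i-2$, add back their updated versions, and reattach the run. The run is still maximal because the digit after it is now $0$. Step 2 involves only the first two rungs. Thus we create $O(1)$ cells and call Extend $O(1)$ times. The only old fields we change are empty slots and the end of the common list, and neither affects an existing ladder.
\end{proof}

\subsection{Taking a step}

\begin{proof}[Proof of Theorem \ref{WalkThm}]
The cell of a visited element $g$ is its record, which is unique by (R1). In it we store a pointer to a ladder whose front is the parent of $g$, and the permitted word $w_g$ leading from the parent to $g$. For $g=e$, these come from applying Retreat to $(o_i,0)_{i\le0}$.

Let $g$ be visited, with parent $y_b$, and let $g'=gs$. Then
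$$bL\le h(g)-1\le\tfrac12\bigl(h(g)+h(g')-d(g,g')\bigr),$$
so $d(y_b,\pi_{bL}(g'))\le K$ by Lemma \ref{Contraction}. Also $bL\le h(g')\le(b+1)L+1$. We may therefore locate $g'$ from the chart at $y_b$, using $y_b^{-1}g'=w_gs$. Let $(u,w)$ be the result. Then
$$\sigma(g')=\sigma(y_bu)\cdot w\qquad\text{and}\qquad h(g')-h(g)=|w|-|w_g|.$$
Shift the ladder of $g$ to $y_bu$. There are three cases.
\begin{itemize}
\item If $1\le|w|\le L$, the front is the parent of $g'$, and Child returns the record of $g'$.
\item If $|w|=L+1$, write $w=w's'$ with $s'$ a letter. Advance to $y_buw'$, which is the parent of $g'$, and apply Child with $s'$.
\item If $|w|=0$, the front is $g'$, and its record is in the front chart. Retreat, which also finds $w_{g'}$.
\end{itemize}
If $g'$ has not been visited, store the new ladder and word in its record. We have used boundedly many operations of cost $O(1)$. No stored ladder has changed, so the next request may start from any visited element.
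\end{proof}

\section{The Rips and Divergence Graphs on a Horosphere}\label{sec:Graphs}

\subsection{Generating the graphs}\label{subsec:Generating}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Walk from $e$ to $x_0$ using Theorem \ref{WalkThm}. To list the neighbors of a vertex $x$, walk from $x$ to $xu$ along a fixed word, for each $u\in B(\max\{r,K\})$. This gives the cell of $xu$, its state, and $h(xu)-h(x)$. These data and $u$ determine whether $xu$ is a neighbor of $x$: by definition for the Rips graph, and by Lemma \ref{LocalEdges} for the divergence graph. The answer is read from a finite table. This proves (1).

A graph search that marks the cells it has seen now proves (2) for connected subgraphs, including balls of the path metric. The last assertion of the theorem is Lemma \ref{Periodic}.

It remains to treat $E=B(x_0,\rho)\cap H_k$, which need not be connected in $\cG$. By Lemma \ref{Abundance}, the number $n$ of vertices of $\cG$ in $E$ is at least a constant times $\lambda^{\rho/2}$. Put
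$$U=\{g\in G: h(g)\le k+K\text{ and }d(x_0,g)+k-h(g)\le\rho\}.$$

Every vertex $g$ of a geodesic from $x_0$ to a point $x\in E$ lies in $U$. The second inequality holds because $k-h(g)\le d(g,x)$. For the first, \eqref{Thin} places $g$ within $K$ of a geodesic from $z_n$ to $x_0$ or to $x$, and $h_{z_n}\le k$ on these geodesics for large $n$.

Next let $j=\lceil\rho/2\rceil$. For $g\in U$ we have $k-j\le\frac12(k+h(g)-d(x_0,g))$, so $\pi_{k-j}(g)$ is within $K$ of $P^jx_0$ by Lemma \ref{Contraction}. Since $h(g)\le k+K$,
$$|U|\le|B(K)|\sum_{i=0}^{j+K}C\lambda^i=O(n).$$

Run a breadth-first search of the Cayley graph from $x_0$. Admit an element $g$ first reached at depth $\ell$ only if $h(g)\le k+K$ and $\ell+k-h(g)\le\rho$. Admitted elements lie in $U$, since $\ell\ge d(x_0,g)$. By induction, each vertex $g$ of a geodesic from $x_0$ to $E$ is admitted with $\ell=d(x_0,g)$. So the admitted elements of level $k$ are exactly the points of $E$. The slack in each of the two inequalities lies in $[0,\rho+K]$ and changes by a bounded amount at each step, so it can be held as a pointer into a list of that length. The search thus takes time $O(n)$, and (1) then supplies the edges.
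\end{proof}

\begin{lemma}\label{LowerDistortion}
If $x,y\in H_k$ are joined by a path of length $m\ge1$ in the $r$-Rips graph, then
$$d(x,y)\le2K\log_2m+3K+r+1.$$
\end{lemma}

\begin{proof}
Apply $P^{\lceil r/2\rceil}$ to the path. By Lemma \ref{Contraction} we obtain a chain of $m$ steps, each of size at most $K$. Delete alternate interior points and apply $P^K$. This gives a chain of $\lceil m/2\rceil$ steps, again of size at most $K$. After $\lceil\log_2m\rceil$ such rounds one step remains. Thus $d(P^jx,P^jy)\le K$ for $j=\lceil r/2\rceil+K\lceil\log_2m\rceil$, and $d(x,y)\le2j+K$.
\end{proof}

Divergence edges are $K$-Rips edges, so the lemma applies to both graphs. It follows that $|x_0^{-1}x|=O(\log n)$ for every element $x$ met in the searches above. A shortlex word can be multiplied by a generator in linear time \cite[proof of Theorem 2.3.10]{WordProcessing}. So the shortlex words of all the $x_0^{-1}x$ can be written out in total time $O(n\log n)$, as stated in the introduction.

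\subsection{Comparing the two graphs}

For the rest of this section $G$ is one-ended. Call $r$ \textit{admissible} if the $r$-Rips graph is connected on every horosphere of every shelling. Every $r\ge\max\{K,D\}$ is admissible, because the divergence graph is connected, its edges join points at most $K$ apart, and its vertices are $D$-dense.

\begin{lemma}\label{Uniform}
Let $r$ be admissible. For every $\rho$ there is $\ell(\rho)\ge1$ such that the following holds on every horosphere of every shelling. In both the $r$-Rips graph and the divergence graph, any two vertices $x,y$ with $d(x,y)\le\rho$ are joined by a path of length at most $\ell(\rho)$.
\end{lemma}

\begin{proof}
Fix one of the two kinds of graph. After translating, we may assume $x=e$ and $y=u\in B(\rho)$. The shellings in which $e$ and $u$ are both vertices of the graph on $H_0$ form a closed, hence compact, set $\Omega_u\subset\Omega$. By Lemma \ref{LocalEdges}, the existence of a path of length at most $\ell$ from $e$ to $u$ depends only on the restriction of the shelling to a finite ball. It is therefore an open condition. By connectivity these open sets cover $\Omega_u$ as $\ell$ increases, so one of them contains $\Omega_u$. Take the largest $\ell$ needed for the finitely many $u$ and the two kinds of graph.
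\end{proof}

\subsection{Distortion and growth}

\begin{proof}[Proof of Theorem \ref{GeometryThm}]
We prove (1)--(3) for every admissible $r$. The assertion about RACGs then follows from Proposition \ref{TwoRips} below.

Every point is within Rips distance $\ell(D)$ of a fertile point. The ends of a divergence edge are at Rips distance at most $\ell(K)$. Conversely, given a Rips path between fertile points, replace each interior vertex with a fertile point within $D$ of it. Consecutive points are then at divergence distance at most $\ell(r+2D)$. This proves (1), and it suffices to prove (2) and (3) for the Rips graph.

The lower bound in (2) is Lemma \ref{LowerDistortion}. That lemma also puts a $d_H$-ball of radius $\rho$ inside a word ball of radius $2K\log_2\rho+O(1)$, which proves (3).

For the upper bound, let $x,y\in H_k$ and let $Px=u_0,\dots,u_m=Py$ be a shortest Rips path in $H_{k-1}$. Each $u_i$ is within $D$ of a fertile point of $H_{k-1}$, which has a successor. So there is $v_i\in H_k$ with $d(u_i,v_i)\le D+1$. Consecutive points of $x,v_0,\dots,v_m,y$ are at most $r+2D+2$ apart. With $\ell=\ell(r+2D+2)$ we get $d_H(x,y)\le\ell(m+2)$, and so
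$$d_H(x,y)+2\le(\ell+1)\bigl(d_H(Px,Py)+2\bigr).$$
Iterate this $j=\lceil d(x,y)/2\rceil$ times. Since $d(P^jx,P^jy)\le K$, we obtain $d_H(x,y)\le(\ell+1)^j(\ell(K)+2)$.
\end{proof}

\section{Right-Angled Coxeter Groups}\label{sec:RACG}

Let $\Gamma$ be a graph with ordered vertex set $V$, and put $N=|V|$. The group $W=W_\Gamma$ is generated by involutions $s\in V$, with adjacent letters commuting. It is hyperbolic and one-ended exactly when $\Gamma$ has no induced square, is not complete, and has no separating clique, the empty clique included \cite{Davis}. We assume this from now on. In particular, the common neighbors of two distinct non-adjacent letters form a clique.

For $g\in W$, let $\Link(g)$ be the set of letters adjacent to every letter of a reduced word for $g$. Let $I(g)=\{s:|sg|<|g|\}$ be the set of \textit{initial letters} of $g$, which is a clique. A product $gg'$ is reduced if and only if $I(g^{-1})\cap I(g')=\emptyset$, and in that case $I(gg')=I(g)\cup(I(g')\cap\Link(g))$.

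The Cayley graph of $W$ is a median graph, and we use the following standard facts about its walls \cite{Davis,Roller}. The distance between two points is the number of walls separating them. The wall dual to the edge $(g,gs)$ is determined by the reflection $gsg^{-1}$ and has label $s$. Two walls \textit{cross} if all four intersections of their sides are nonempty, and then their labels are adjacent. The convex sets are the intersections of half-spaces. A wall \textit{cuts} a set that meets both its sides. A nonempty convex set $A$ has a unique point nearest to a given point $y$, the \textit{gate} of $y$. The walls separating $y$ from its gate are those separating $y$ from $A$, so the gate lies on a geodesic from $y$ to any point of $A$.

We use the shortlex machine of Brink and Howlett \cite{BrinkHowlett}, in the form given in \cite[Section 3]{JLSSWX}. Its states are sets $F\subset V$ of forbidden letters. It starts at $\emptyset$, and for $s\notin F$,
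$$F\cdot s=\{s\}\cup\{t\in\Link(s):t<s\text{ or }t\in F\}.$$
By induction, $F\cdot w=(\emptyset\cdot w)\cup(F\cap\Link(w))$. Hence $F$ permits exactly the shortlex words with no initial letter in $F$, and the \textit{future} of $x$ is
\begin{equation}\label{Future}
A_x:=\bigcup_{j\ge0}P^{-j}(x)=\{xg:I(g)\cap\sigma(x)=\emptyset\}.
\end{equation}
This is an intersection of half-spaces, so it is convex.

\subsection{The vertices}

Let $V'$ be the set of letters that are not adjacent to all other letters, and let $W'=\langle V'\rangle$. Then $W$ is the direct product of $W'$ and the finite group $\langle V\setminus V'\rangle$. The next lemma is related to the irreducibility results of \cite{KolpakovTalambutsa}.

\begin{lemma}\label{Fertile}
If $V'\subset\sigma(x)$, then $A_x$ has depth at most $N$. Otherwise $x$ is fertile. Moreover, if $s\in V'\setminus\sigma(x)$, then $\sigma(xs)$ permits at least two letters of $V'$.
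\end{lemma}

\begin{proof}
The first assertion follows from \eqref{Future}. For the second, let $s\in V'\setminus\sigma(x)$. The complement of $\Gamma$ is connected on $V'$, since two components would produce an induced square. For each $t\in V'$ fix a walk $u_t$ in this complement that starts at $s$, ends at $t$, and visits all of $V'$. Regard it as a reduced word. Given $g\in W'$, choose $t\in V'\setminus I(g)$, which is possible because $V'$ is not a clique. Then $u_tg$ is reduced and $I(u_tg)=\{s\}$, so $xu_tg\in A_x$. Thus $A_x$ has the exponential growth rate of $W'$, which is $\lambda$.

Finally, $\sigma(xs)$ permits every $t\ne s$ not adjacent to $s$, and these letters lie in $V'$. If there were only one such $t$, then $\Link(t)\subset\Link(s)$ would be a clique separating $t$ from $s$.
\end{proof}

In particular, the ancestors of any point more than $N$ generations back are fertile. So every finite subset of a horosphere lies in some $P^{-j}(Y)$ with $Y$ finite and fertile.

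\subsection{The edges}

The table in Lemma \ref{LocalEdges} may be exponentially large. We replace it with a direct test, using the familiar bridge between two convex sets. A different criterion for alternating rays is developed in \cite[Section 5.2]{JLSSWX}.

\begin{proposition}\label{EdgeTest}
Let $x,y$ be distinct fertile points of a horosphere. Let $a$ be the gate of $y$ in $A_x$, let $b$ be the gate of $x$ in $A_y$, and put $\kappa=a^{-1}b$. Then $x$ and $y$ are adjacent in the divergence graph if and only if there are distinct non-adjacent letters $s,t\in\Link(\kappa)$ with $as\in A_x$ and $bs\in A_y$. In that case $d(x,y)\le4N$.
\end{proposition}

\begin{proof}
Write the shelling as $\lim X_{z_n}$. Since $h$ increases along successor paths, a wall cutting $A_x$ has $x$ and $z_n$ on the same side for large $n$. The same holds for $A_y$ and $y$. Therefore a wall cutting both futures does not separate $x$ from $y$.

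Both $a$ and $b$ lie on geodesics from $x$ to $y$. So a wall separating $a$ from $b$ separates $x$ from $y$, and cuts at most one future. If it cut $A_x$ only, then $a$ and $b$ would both lie on the side of $y$; similarly it cannot cut $A_y$ only. Hence the walls separating $a$ from $b$ are exactly those separating $A_x$ from $A_y$. Note also that for $s\in\Link(\kappa)$ the edges $(a,as)$ and $(b,bs)$ are dual to the same wall.

\textbf{Sufficiency.} The wall dual to $(a,as)$ and $(b,bs)$ cuts both futures. It does not separate $x$ from $y$, so it does not separate $x$ from $a$. Thus $x^{-1}a\cdot s$ is reduced. Appending $tsts\cdots$ keeps this word reduced and adds no initial letters. So $a(st)^i\in A_x$ for all $i$, and likewise $b(st)^i\in A_y$. These two points are at distance $|\kappa|$, and their levels tend to infinity. Lemma \ref{Contraction} now gives $d(P^{-j}(x),P^{-j}(y))\le K$ for every $j$.

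\textbf{Necessity.} By Lemma \ref{LocalEdges} there are $x'\in P^{-j}(x)$ and $y'\in P^{-j}(y)$ with $d(x',y')\le K$, where we take $j>N+K+d(x,y)$. Of the $j$ walls separating $x$ from $x'$, all but at most $K+d(x,y)$ also separate $y$ from $y'$.

Let $a'$ be the gate of $y'$ in $A_x$. The walls separating $a$ from $a'$ are those that cut $A_x$ and separate $y$ from $y'$, so there are more than $N$ of them. Each cuts both futures, and therefore crosses every wall separating the two futures. It follows that a reduced word for $a^{-1}a'$ is spelled in $\Link(\kappa)$ and has length greater than $N$. Its letters cannot all commute.

Let $s$ be the first letter of this word that fails to commute with some other letter $t$ of it. Then $s\in I(a^{-1}a')$. So the wall dual to $(a,as)$ and $(b,bs)$ separates $a$ from $a'$, and cuts both futures. By convexity, $as\in A_x$ and $bs\in A_y$.

\textbf{The distance bound.} The letters of $\kappa$ are common neighbors of $s$ and $t$, so they form a clique and $|\kappa|\le N$. A wall separating $x$ from $a$ cuts $A_x$ and separates $x$ from $y$. It therefore separates $\{z_n,x\}$ from $\{y,a,b\}$. Symmetrically, a wall separating $y$ from $b$ separates $\{z_n,y\}$ from $\{x,a,b\}$. Any two such walls cross, so every letter of $x^{-1}a$ is adjacent to every letter of $y^{-1}b$. As $\Gamma$ has no induced square, one of these two elements is spelled in a clique and has length at most $N$. Their lengths differ by $|h(a)-h(b)|\le N$. Hence $d(x,y)\le N+N+2N$.
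\end{proof}

The gate $a$ can be found greedily. Start at $x$, and keep taking steps that approach $y$ and stay in $A_x$. By convexity, such a step exists until the gate is reached. The same procedure finds $b$. By \eqref{Future}, the test of Proposition \ref{EdgeTest} therefore uses only $\sigma(x)$, $\sigma(y)$ and $x^{-1}y$, and takes time polynomial in $N$ and $|x^{-1}y|$.

\begin{lemma}\label{Predecessors}
In either the $2$-Rips graph or the divergence graph, the predecessors of adjacent vertices are equal or adjacent.
\end{lemma}

\begin{proof}
For the divergence graph this follows from the definition. Let $x,y$ be adjacent in the $2$-Rips graph. As $h$ changes by $\pm1$ along every edge of the Cayley graph, $d(x,y)=2$. Let $z=z_n$ with $n$ large, and let $v$ be the median of $z,x,y$. Then $v$ is a common neighbor of $x$ and $y$, one level lower.

Write $x=vs$. Deleting the last $s$ from the shortlex word of $z^{-1}x$ gives the shortlex word of $z^{-1}v$ \cite[Lemma 4.2.1]{JLSSWX}. If the deleted letter was final, then $Px=v$. Otherwise both words end in the same letter, which commutes with $s$, and $Px=(Pv)s$. In both cases $d(Px,Pv)=1$. Similarly $d(Py,Pv)=1$.
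\end{proof}

\begin{proof}[Proof of Theorem \ref{RACGThm}]
Let $\cG_i$ be the labeled graph induced on $P^{-i}(Y)$, with $n_i$ vertices and $m_i$ edges. We build $\cG_{i+1}$ from $\cG_i$. First create the successors of each vertex with their states. For the divergence graph, keep only the fertile ones, using Lemma \ref{Fertile}. Then, for each pair $x,y$ of equal or adjacent vertices of $\cG_i$ and each pair of successors $xs,ys'$, reduce the word $s(x^{-1}y)s'$ and test for adjacency. By Lemma \ref{Predecessors} this finds every edge. All words have length at most $4N+2$, so the step costs $n_i+m_i$ times a polynomial in $N$. It remains to show that $\sum_{i\le j}(n_i+m_i)=O(N^2)(n_j+m_j)$ with an absolute constant.

We claim that
\begin{equation}\label{Doubling}
n_{i+1}\ge n_i\qquad\text{and}\qquad n_{i+2}\ge2n_i.
\end{equation}
By Lemma \ref{Fertile}, a fertile point has a successor by a letter of $V'$, and each such successor has at least two more of the same kind. All of these are fertile. This proves \eqref{Doubling} for the divergence graph. It also proves the same inequalities for the sizes of the levels of $A_y\cap yW'$, for each $y\in Y$. By \eqref{Future}, $A_y$ is the product of this set with a finite group. Its level sizes are thus obtained by convolution with a nonnegative sequence, which preserves the inequalities. This proves \eqref{Doubling} for the Rips graph.

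Consequently $\sum_{i\le j}n_i\le4n_j$. For the Rips graph $m_i\le N^2n_i$, and we are done.

For the divergence graph, Lemma \ref{LocalEdges} shows that the ends of an edge have a pair of successors whose triple is live. These successors have infinite futures, so they are fertile by Lemma \ref{Fertile}, and they span an edge. Hence $m_i\le m_{i+1}$. By Proposition \ref{EdgeTest}, degrees are at most $\Delta=N^{4N+1}$, so $m_i\le\min\{m_j,\Delta n_i\}$. Use the first bound for the last $2\lceil\log_2\Delta\rceil$ values of $i$, and the second together with \eqref{Doubling} for the others. This gives $\sum_{i\le j}m_i\le2\lceil\log_2\Delta\rceil m_j+4n_j$, and $\log_2\Delta=O(N^2)$.
\end{proof}

\subsection{Connectivity of the 2-Rips graph}

The following extends \cite[Proposition 1.3]{JLSSWX} to all rays, by a standard argument of combinatorial Morse theory \cite{BestvinaBrady}.

\begin{proposition}\label{TwoRips}
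The $2$-Rips graph on every horosphere of every shelling of $W$ is connected.
\end{proposition}

\begin{proof}
For $v\in W$, the set $\Des(v)=\{s:h(vs)<h(v)\}$ equals $I(v^{-1}z_n)$ for large $n$, so it is a clique. Join $x,y\in H_k$ by a path in the Cayley graph.

Suppose a highest vertex $v$ of the path has level greater than $k$. Its neighbors on the path are $vs$ and $vt$ with $s,t\in\Des(v)$. If $s=t$, remove the backtrack. Otherwise replace $v$ with $vst$, which has level $h(v)-2$. After finitely many such moves, the path has no vertex above level $k$.

Now suppose a lowest vertex $v$ has level at most $k-2$. Its neighbors on the path are $vs$ and $vt$ with $s,t\notin\Des(v)$. Choose a path $s=s_0,\dots,s_l=t$ in the connected graph $\Gamma\setminus\Des(v)$, and replace $vs,v,vt$ with
$$vs_0,\ vs_0s_1,\ vs_1,\ vs_1s_2,\ \dots,\ vs_l.$$
These vertices have levels $h(v)+1$ and $h(v)+2\le k$. After finitely many such moves the path alternates between levels $k$ and $k-1$. Its vertices of level $k$ form a path in the $2$-Rips graph.
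\end{proof}

\section{An Example}\label{sec:Example}

Given the address of $\gamma$, Theorem \ref{WalkThm} decides in time $O(|w|)$ whether a word $w$ represents a point of $H_0$. The letters of $\gamma$ cannot take the place of the address, even for an algorithm designed for that one ray.

\begin{proposition}\label{LettersDoNotSuffice}
Let $\Gamma$ be the pentagon, and let $T:\N\to\N$ be any function. There is a geodesic ray $\gamma$ in $W_\Gamma$ such that every algorithm reading the letters of $\gamma$ in order fails, for infinitely many words $w$, to decide within $T(|w|)$ steps whether $w\in H_0$.
\end{proposition}

\begin{proof}
Label the vertices cyclically $a_1,\dots,a_5$. The ray will be a concatenation of blocks
$$(a_1a_3)^ma_1a_2^{\varepsilon}a_4,\qquad m\ge1,\quad\varepsilon\in\{0,1\}.$$
Any such concatenation is geodesic, because two occurrences of a letter always have a letter between them that does not commute with it.

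Suppose a block begins at $\gamma(t)$, where $t\ge1$. Let $w$ consist of the first $t$ letters of $\gamma$ followed by the first $t$ letters of $a_2a_5a_2a_5\cdots$. The initial letters of the part of $\gamma$ after $\gamma(t)$ are $a_1$ alone if $\varepsilon=0$, and $a_1,a_2$ if $\varepsilon=1$. So $b_\gamma(w)=0$ in the first case, and $b_\gamma(w)\le-2$ in the second, whatever the later blocks are.

List all algorithms so that each appears infinitely often. Fix the first block, and assign one entry of the list to each later block. For that block choose $m>T(2t)$. Within $T(|w|)=T(2t)$ steps, the assigned algorithm reads no letter that depends on $\varepsilon$. If it answers in that time, choose $\varepsilon$ to make the answer wrong.
\end{proof}

\end{document}
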